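\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\var}[1]{\mathcal{#1}}
\newcommand{\alg}[1]{\mathbf{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{A short proof of Ol\v s\'ak's Maltsev condition for congruence
  meet-semidistributivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Ol\v s\'ak proved that a variety is congruence meet-semidistributive
  exactly when it has $(3+m)$-terms for some $m$. We give a short proof
  of both implications directly from the definitions. Its main step
  uses only the pigeonhole principle and a telescoping product.
\end{abstract}

\section{Introduction}

Tame congruence theory~\cite{HM} sorts locally finite varieties by the
types of local behavior that they omit. Those omitting the unary and the
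affine type are the congruence meet-semidistributive ones. Among locally
finite varieties, this class is described by a strong Maltsev condition,
that is, by the existence of terms satisfying one finite set of
identities~\cite{KKVW}. Without local finiteness the situation is
different.

\begin{theorem}[Moorhead~\cite{Moorhead}]
  \label{not-strong}
  No strong Maltsev condition characterizes the class of all congruence
  meet-semidistributive varieties.
\end{theorem}

A characterization must therefore involve an unbounded parameter.
Ol\v s\'ak~\cite{Olsak} found one with just three terms, in which the
parameter is an arity. The purpose of this paper is to simplify his
proof.

\subsection{Congruence meet-semidistributivity}

A variety $\var V$ is \emph{congruence meet-semidistributive}, or
$SD(\wedge)$, if the congruences of each of its algebras satisfy
$$
\alpha\wedge\beta=\alpha\wedge\gamma
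\quad\Longrightarrow\quad
\alpha\wedge(\beta\vee\gamma)=\alpha\wedge\beta.
$$
Cz\'edli~\cite{Czedli} described this property by a weak Maltsev
condition. Kearnes and Szendrei~\cite{KS} and Lipparini~\cite{Lipparini}
showed that it is a Maltsev property, and Willard~\cite{Willard} gave
explicit terms for it. We borrow two arguments from Cz\'edli and Willard
and write them out in full. No external result is needed for the proof.

\subsection{Ol\v s\'ak's terms}

A term $t$ is \emph{idempotent} in $\var V$ if $\var V$ satisfies
$t(x,\ldots,x)=x$. Let $m_1,m_2\geq1$. Idempotent terms $f,g,g'$ of
arities $m_1+m_2$, $m_1$, $m_2$ are called \emph{$(m_1+m_2)$-terms} if
$\var V$ satisfies
\begin{align*}
f(x,\ldots,x,\underset{i}{y},x,\ldots,x)
  &= g(x,\ldots,x,\underset{i}{y},x,\ldots,x)
  &&(1\leq i\leq m_1),\\
f(x,\ldots,x,\underset{m_1+i}{y},x,\ldots,x)
  &= g'(x,\ldots,x,\underset{i}{y},x,\ldots,x)
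  &&(1\leq i\leq m_2),
\end{align*}
where the label under $y$ gives its position.

\begin{theorem}[Ol\v s\'ak~\cite{Olsak}]
  \label{main}
  For any variety $\var V$, the following are equivalent.
  \begin{enumerate}
  \item[(a)] $\var V$ is congruence meet-semidistributive.
  \item[(b)] $\var V$ has $(m_1+m_2)$-terms for some $m_1,m_2$.
  \item[(c)] $\var V$ has $(3+m)$-terms for some $m$.
  \end{enumerate}
\end{theorem}

Trivially (c) implies (b). In~\cite{Olsak}, the step from (b) to (a)
rests on the characterization of $SD(\wedge)$ by identities that fail in
modules. It can be done by hand with the chain argument from the proof
of~\cite[Theorem~2.1]{Willard}.

\begin{proof}[Proof of (b)$\Rightarrow$(a)]
Let $\alpha\wedge\beta=\alpha\wedge\gamma=\delta$ in an algebra from
$\var V$, and let $(a,b)\in\alpha\wedge(\beta\vee\gamma)$. For
$1\leq k\leq m_1$, consider the polynomials
$$
s(w)=f(a,\ldots,a,\underset{k}{w},b,\ldots,b),\qquad
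t(w)=g(a,\ldots,a,\underset{k}{w},b,\ldots,b).
$$
Since $a\mathrel\alpha b$, the identities give $s(w)\mathrel\alpha t(w)$
for every $w$. If $s(w)\mathrel\delta t(w)$ and $w\mathrel\beta w'$, then
$s(w')$ and $t(w')$ are related by $\beta$, hence by
$\alpha\wedge\beta=\delta$. The same holds with $\gamma$ in place of
$\beta$. As $(a,b)\in\beta\vee\gamma$, we conclude that
$s(a)\mathrel\delta t(a)$ if and only if $s(b)\mathrel\delta t(b)$.

Starting from $f(b,\ldots,b)=g(b,\ldots,b)$, we can thus change $b$ to
$a$ at the positions $1,\ldots,m_1$ in turn. This gives
$$
f(\underbrace{a,\ldots,a}_{m_1},\underbrace{b,\ldots,b}_{m_2})
\mathrel\delta g(a,\ldots,a)=a.
$$
Symmetrically, starting from $f(a,\ldots,a)=g'(a,\ldots,a)$ and changing
$a$ to $b$ from the right, we see that the same element is
$\delta$-related to $g'(b,\ldots,b)=b$. Hence $a\mathrel\delta b$.
\end{proof}

\subsection{Outline}

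Section~\ref{two-terms} proves (a)$\Rightarrow$(b), and
Section~\ref{three} proves (b)$\Rightarrow$(c). Section~\ref{remarks}
comments on the arities. The division into two stages is Ol\v s\'ak's.
So are the use of a semiring of formal sums, the intermediate condition
in Proposition~\ref{n-to-n+1}, and the idea that $n$ copies of an element
can be traded for $n+1$ copies.

The main change is in the first stage. Ol\v s\'ak lowers the parameter
$n$ of the intermediate condition by one at a time. To do so, he proves a
confluence theorem for a rewriting system on a free semiring, and
transfers the rewriting to terms by an induction in a particular free
algebra. Our Theorem~\ref{collapse} passes from any $n$ to $n=1$ at once,
by an explicit formula, and needs none of these steps.

The second stage is a shortened form of~\cite[Section~3]{Olsak}.
Lemmas~\ref{absorb} and~\ref{exchange} adapt Lemmas~3.4--3.6 of the arXiv
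version of that paper, and the final induction follows his chain of
triples. We work only with translations of one binary term on triples,
which removes the need for his pendants, the reduction lemma for them,
and the auxiliary relation~$\ltimes$.

\section{Obtaining $(m_1+m_2)$-terms}
\label{two-terms}

\subsection{Profiles}

Fix a variety $\var V$. In the $\var V$-free algebra on two generators
$0,1$, let $A$ be the set of elements $t(0,1)$ with $t$ idempotent. This
set is closed under all idempotent term operations. For $a=t(0,1)$ and
$b$ in $A$, put $ab=t(0,b)$. This is the image of $a$ under the
endomorphism $0\mapsto0$, $1\mapsto b$, so the product is well defined
and makes $A$ a monoid with unit~$1$.

Let $S$ be the semiring of finite formal sums (multisets) of elements of
$A$, with the product extended distributively. Summands are always
counted with multiplicity. In particular, $0\in A$ is a summand like any
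other, and is not the empty sum. We say that $s\in S$ \emph{contains}
$s'$ if $s=s'+s''$ for some $s''\in S$.

For an idempotent $n$-ary term $t$, the \emph{coefficient} of its $i$-th
variable and the \emph{profile} of $t$ are
$$
t_i=t(0,\ldots,0,\underset{i}{1},0,\ldots,0)\in A,
\qquad [t]=t_1+\cdots+t_n\in S.
$$
Note that $t(0,\ldots,0,b,0,\ldots,0)=t_ib$ when $b\in A$ is at position
$i$. A \emph{profile} is a sum of the form $[t]$. For example, $1$ is the
profile of the term $x$. If $p$ is a profile, then so is $p+0$, by adding
a dummy variable.

By permuting variables, the summands of a profile can be realized as
coefficients in any order. Moreover, equalities between coefficients are
identities of $\var V$, since $0,1$ are free generators. Therefore:
\begin{quote}
  $\var V$ has $(m_1+m_2)$-terms if and only if there are two profiles,
  with $m_1$ and $m_2$ summands, whose sum is a profile.
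\end{quote}

\begin{lemma}
  \label{expand}
  If $a_1+\cdots+a_n$ is a profile, where $a_i\in A$, and
  $p_1,\ldots,p_n$, $q_1,\ldots,q_n$ are profiles, then
  $p_1a_1q_1+\cdots+p_na_nq_n$ is a profile. In particular, a product of
  profiles is a profile.
\end{lemma}
\begin{proof}
Let $t(x,\bar z)$ be an idempotent term in which $x$ has coefficient $a$,
and let $s$ be a $k$-ary idempotent term. In both of the terms
$$
t(s(x_1,\ldots,x_k),\bar z),\qquad
s(t(x_1,\bar z),\ldots,t(x_k,\bar z)),
$$
the variables $\bar z$ keep their coefficients, by idempotence of $s$.
The coefficient of $x_j$ is $as_j$ in the first term and $s_ja$ in the
second. So any summand $a$ of a profile may be replaced by $a[s]$ or by
$[s]a$. Now replace each $a_i$ by $a_iq_i$, and then multiply each
summand of $a_iq_i$ by $p_i$ on the left.
\end{proof}

\subsection{Sums of $n$ and $n+1$ profiles}

The following statement expresses Ol\v s\'ak's
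$n\times(n+1)\times m$-terms in the language of profiles. We derive it
using Cz\'edli's sequence of congruences~\cite{Czedli,Willard}.

\begin{proposition}
  \label{n-to-n+1}
  If $\var V$ is $SD(\wedge)$, then for some $n\geq1$ there are profiles
  $p_i,q_j$ with
  \begin{equation}
    \label{balance}
    p_1+\cdots+p_n=q_0+q_1+\cdots+q_n.
  \end{equation}
\end{proposition}
\begin{proof}
In the free abelian group with basis $A$, let $G$ be the subgroup
generated by all differences of two profiles. It suffices to show that
the basis elements $0$ and $1$ are congruent modulo $G$. For then
$1-0=\sum_{i=1}^n(p_i-q_i)$ with some $n\geq1$ and profiles $p_i,q_i$,
and $(p_1+0)+p_2+\cdots+p_n=1+q_1+\cdots+q_n$ has the required form.

In the $\var V$-free algebra on $x,y,z$, let $\alpha,\beta,\gamma$ be the
congruences generated by $(x,z)$, $(x,y)$, $(y,z)$, respectively. The
$(\beta\vee\gamma)$-class of $x$ consists of the idempotent terms. For
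idempotent $s,t$ we have
$$
s\mathrel\gamma t\iff s_1=t_1,\qquad
s\mathrel\alpha t\iff s_2=t_2,\qquad
s\mathrel\beta t\iff s_3=t_3.
$$
Define increasing sequences of congruences below $\beta\vee\gamma$ by
$$
\beta_0=\beta,\quad\gamma_0=\gamma,\quad
\beta_{k+1}=\beta\vee(\alpha\wedge\gamma_k),\quad
\gamma_{k+1}=\gamma\vee(\alpha\wedge\beta_k).
$$
Their unions satisfy $\alpha\wedge\beta_\omega=\alpha\wedge\gamma_\omega$,
so $SD(\wedge)$ gives
$(x,z)\in\alpha\wedge(\beta_\omega\vee\gamma_\omega)\leq\beta_\omega$.

We show by induction on $k$ that $\beta_k$-related idempotent terms have
the same third coefficient modulo $G$, and $\gamma_k$-related ones have
the same first coefficient modulo $G$. This is clear for $k=0$. Two
$\beta_{k+1}$-related idempotent terms are joined by a chain of
$\beta$-steps and $(\alpha\wedge\gamma_k)$-steps through idempotent
terms. A $\beta$-step preserves the third coefficient. An
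$(\alpha\wedge\gamma_k)$-step preserves the first two coefficients modulo
$G$, and hence also the third, because all profiles are congruent modulo
$G$. The argument for $\gamma_{k+1}$ is symmetric.

Finally, $(x,z)\in\beta_k$ for some $k$, and the third coefficients of
$x$ and $z$ are $0$ and $1$.
\end{proof}

\subsection{Passing to $n=1$}

\begin{theorem}
  \label{collapse}
  If some profiles satisfy~\eqref{balance}, then there are two profiles
  whose sum is a profile.
\end{theorem}
\begin{proof}
Consider the profile $w=(q_0q_1\cdots q_n)^n$.

\begin{claim}
  For every summand $u$ of $w$, some profile contains $n$ copies of $u$.
\end{claim}
First let $v=b_0b_1\cdots b_n$ be a summand of $q_0q_1\cdots q_n$, where
$b_i$ is a summand of $q_i$. By~\eqref{balance}, the sum
$p_1+\cdots+p_n$ contains $b_0+\cdots+b_n$. By the pigeonhole principle,
some $p_k$ contains $b_i+b_j$ with $i\neq j$. In $p_k$, replace $b_i$ by
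$$
q_0\cdots q_{i-1}\,b_i\,q_{i+1}\cdots q_n,
$$
which contains $v$, and do likewise with $b_j$. By Lemma~\ref{expand},
the result is a profile containing $2v$. Now $u$ is a product of $n$ such
elements $v$. The product of the corresponding profiles contains $2^nu$,
and $2^n\geq n$. This proves the claim.

\medskip
Write $w=u_1+\cdots+u_N$ with $u_k\in A$, and choose $s_k\in S$ so that
$nu_k+s_k$ is a profile. By Lemma~\ref{expand}, both
$$
X_k=u_k(p_1+\cdots+p_n)+s_k
\quad\text{and}\quad
Y_k=u_k(q_1+\cdots+q_n)+s_k
$$
are profiles, and~\eqref{balance} gives $X_k=Y_k+u_kq_0$. Substituting
this for $X_1,\ldots,X_N$ in turn, we obtain
$$
X_1\cdots X_N \;=\; Y_1\cdots Y_N \;+\;
\sum_{k=1}^N (Y_1\cdots Y_{k-1})\,u_k\,(q_0X_{k+1}\cdots X_N).
$$
The products $X_1\cdots X_N$ and $Y_1\cdots Y_N$ are profiles. So is the
last sum, by Lemma~\ref{expand} applied to $u_1+\cdots+u_N$.
\end{proof}

Proposition~\ref{n-to-n+1} and Theorem~\ref{collapse} together prove
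(a)$\Rightarrow$(b).

\section{Lowering the first arity to three}
\label{three}

We now prove (b)$\Rightarrow$(c). Let $f,g,g'$ be $(m_1+m_2)$-terms, and
put
$$
h(x,y)=f(\underbrace{x,\ldots,x}_{m_1},\underbrace{y,\ldots,y}_{m_2}).
$$
We apply $h$ to triples coordinatewise. Consider the sets
\begin{align*}
C&=\{c\in A^3: c_1+c_2+c_3\text{ is a profile}\},\\
Q&=\{e\in A^3: e_1+e_2+e_3+r\text{ is a profile for some profile }r\}.
\end{align*}
A common element of $C$ and $Q$ yields $(3+m)$-terms, where $m$ is the
number of summands of $r$. The set $C$ consists of the triples of
coefficients of idempotent ternary terms, so it is closed under $h$.

\begin{lemma}
  \label{absorb}
  If $c\in C$ and $e\in Q$, then $h(c,e)$ and $h(e,c)$ lie in $Q$.
\end{lemma}
\begin{proof}
Let $\bar x=(x_1,x_2,x_3)$. Choose idempotent terms $s(\bar x)$ with
coefficients $c$, and $t(\bar x,\bar y)$ whose coefficients are $e$ at
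$\bar x$ and the summands $r_l$ of a profile $r$ at $\bar y$. With
disjoint copies $\bar y^1,\ldots,\bar y^{m_2}$ of $\bar y$, form the term
$$
f\bigl(s(\bar x),\ldots,s(\bar x),\,
t(\bar x,\bar y^1),\ldots,t(\bar x,\bar y^{m_2})\bigr).
$$
Its coefficients at $\bar x$ are $h(c,e)$. The $l$-th variable of
$\bar y^j$ has coefficient $f_{m_1+j}r_l=g'_jr_l$, and these add up to
the profile $[g']r$. Thus $h(c,e)\in Q$. The case of $h(e,c)$ is
symmetric, with $g$ in place of $g'$.
\end{proof}

A \emph{translation} is a map $A^3\to A^3$ of the form
$\xi\mapsto h(c,\xi)$ or $\xi\mapsto h(\xi,c)$ with $c\in C$.
Translations act coordinatewise and preserve both $C$ and $Q$. Call a
triple \emph{good} if some finite, possibly empty, sequence of
translations takes it into $C$. Since $0+0+0+1$ is a profile, we have
$(0,0,0)\in Q$. So it suffices to show that $(0,0,0)$ is good.

\begin{lemma}
  \label{exchange}
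  Let $c,d\in C$ have the same $i$-th entry, and let $c',d'$ arise from
  $c,d$ by replacing this entry with one and the same element of $A$.
  If $c'$ is good, then so is $d'$.
\end{lemma}
\begin{proof}
Apply the translations that take $c'$ into $C$ to all four triples. This
preserves the hypotheses, so we may assume that $c'\in C$. We have
$$
h\bigl(h(d,c),\,h(d',c')\bigr)=h(d,c').
$$
Indeed, at the coordinate $i$ the two inner values are $d_i$ and $c'_i$,
and at any other coordinate $j$ both are equal to $h(d_j,c'_j)$. The left
side arises from $d'$ by two translations, and the right side lies
in~$C$.
\end{proof}

For an idempotent term $t$, let $t_{\leq k}$ be its value with $1$ at all
positions $\leq k$ and $0$ elsewhere. Define $t_{<k}$, $t_{\geq k}$ and
$t_{>k}$ in the same way. Identifying variables shows that $C$ contains
$$
(t_{<k},0,t_{\geq k}),\qquad (t_{<k},t_k,t_{>k}),\qquad
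(t_{\leq k},0,t_{>k}).
$$

We prove by induction that $(f_{\leq k},0,g_{>k})$ is good for
$k=0,\ldots,m_1$. For $k=0$, this triple is $(0,0,1)\in C$. For the step
from $k-1$ to $k$, apply Lemma~\ref{exchange} twice:
$$
\begin{array}{c|cc|cc}
i & c & d & c' & d'\\ \hline
1 & (g_{<k},0,g_{\geq k}) & (g_{<k},g_k,g_{>k})
  & (f_{<k},0,g_{\geq k}) & (f_{<k},g_k,g_{>k})\\
3 & (f_{<k},f_k,f_{>k}) & (f_{\leq k},0,f_{>k})
  & (f_{<k},f_k,g_{>k}) & (f_{\leq k},0,g_{>k})
\end{array}
$$
In the first row, $c'$ is good by the induction hypothesis, so $d'$ is
good. Since $f_k=g_k$, this $d'$ is the $c'$ of the second row, whose
$d'$ is the required triple.

For $k=m_1$ we obtain the good triple
$$
(h(1,0),0,0)=h\bigl((1,0,0),(0,0,0)\bigr).
$$
It is the image of $(0,0,0)$ under a translation, so $(0,0,0)$ is good.
This completes the proof of Theorem~\ref{main}.\qed

\section{Further remarks}
\label{remarks}

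Neither arity in Theorem~\ref{main}(c) can be improved. Ol\v s\'ak
constructed a congruence distributive variety that has no $(2+m)$-terms
for any $m$~\cite[Section~4]{Olsak}. As for the second arity, dummy
variables turn $(3+m)$-terms into $(3+m')$-terms for every $m'\geq m$. A
bound on $m$ valid for all $SD(\wedge)$ varieties would therefore give a
strong Maltsev condition, contrary to Theorem~\ref{not-strong}.

The proof above is explicit once the profiles in~\eqref{balance} are
given, but the products in Theorem~\ref{collapse} make $m$ very large. We
have not tried to determine how large it has to be in terms of those
profiles.

\begin{thebibliography}{9}

\bibitem{Czedli}
G.~Cz\'edli.
A characterization for congruence semi-distributivity.
In \emph{Universal Algebra and Lattice Theory (Puebla, 1982)},
Lecture Notes in Math. 1004, pages 104--110. Springer, 1983.

\bibitem{HM}
D.~Hobby and R.~McKenzie.
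\emph{The Structure of Finite Algebras}.
Contemp. Math. 76. Amer. Math. Soc., 1988.

\bibitem{KS}
K.~A. Kearnes and \'A.~Szendrei.
The relationship between two commutators.
\emph{Internat. J. Algebra Comput.}, 8:497--531, 1998.

\bibitem{KKVW}
M.~Kozik, A.~Krokhin, M.~Valeriote, and R.~Willard.
Characterizations of several Maltsev conditions.
\emph{Algebra Universalis}, 73:205--224, 2015.

\bibitem{Lipparini}
P.~Lipparini.
A characterization of varieties with a difference term, II:
neutral $=$ meet semi-distributive.
\emph{Canad. Math. Bull.}, 41:318--327, 1998.

\bibitem{Moorhead}
A.~Moorhead.
The class of congruence meet semidistributive varieties is not strong
Maltsev. arXiv:2506.07881, 2025.

\bibitem{Olsak}
M.~Ol\v s\'ak.
Maltsev conditions for general congruence meet-semidistributive algebras.
\emph{J. Symb. Log.}, 86, 2021. arXiv:1810.03178.

\bibitem{Willard}
R.~Willard.
A finite basis theorem for residually finite, congruence
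meet-semidistributive varieties.
\emph{J. Symb. Log.}, 65:187--200, 2000.

\end{thebibliography}

\end{document}
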